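\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Orbital stability of Benjamin--Ono multisolitons]
{A direct proof of orbital stability for Benjamin--Ono multisolitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

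\begin{abstract}
Badreddine, Killip, and Vi\c{s}an proved that Benjamin--Ono multisolitons are
uniformly orbitally stable in $H^s(\R)$ for $-\frac12<s\leq\frac12$. We give a
short proof that needs neither a variational problem nor concentration
compactness. It shows more: for every $s>-\frac12$, a solution that starts near
the multisoliton manifold stays within a constant multiple of its initial
distance from it.

The main ingredient is an exact formula that writes a potential as the
multisoliton determined by $N$ eigenfunctions of its Lax operator, plus an error
governed by the rest of the spectrum. This formula makes the distance to the
manifold comparable to a conserved quantity.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Long internal waves in a deep stratified fluid are modeled by the Benjamin--Ono
equation \cite{Benjamin,DA,Ono},
\begin{equation}\label{BO}\tag{BO}
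\partial_t u=H\partial_x^2u-2u\partial_xu .
\end{equation}
Here $u(t,x)$ is real-valued, $x\in\R$, and the Hilbert transform $H$ is the
Fourier multiplier with symbol $-i\operatorname{sgn}\xi$. We write
$H^\infty=\bigcap_kH^k(\R)$. Solutions are understood in the sense of the
following result of Killip, Laurens, and Vi\c{s}an.

\begin{theorem}[\cite{KLV}]\label{T:GWP}
Initial data in $H^\infty$ give rise to unique solutions of \eqref{BO} in
$C(\R;H^\infty)$. For each $s>-\frac12$ and $T>0$, the data-to-solution map
extends to a continuous map from $H^s(\R)$ to $C([-T,T];H^s(\R))$.
\end{theorem}

For each $\la<0$, the profile $4|\la|/(1+4\la^2x^2)$ is a soliton of \eqref{BO}
moving with speed $2|\la|$. Nonlinear superpositions of solitons are given by a
determinant; see \cite[\S3.1]{Matsuno}.

\begin{defi}[Multisolitons]\label{D:multi}
For $\Lambda=\{\la_1<\dots<\la_N\}\subset(-\infty,0)$ and $\vec c\in\R^N$, let
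$M(x)=M_{\Lambda,\vec c}\,(x)$ be the $N\times N$ matrix with entries
\begin{equation}\label{M}
M_{jj}(x)=-i(x-c_j)-\tfrac1{2\la_j}\qtq{and}
M_{jk}(x)=\tfrac1{\la_j-\la_k}\quad\text{for $j\neq k$}.
\end{equation}
The associated multisoliton profile is
\begin{equation}\label{Q}
Q_{\Lambda,\vec c}\,(x)=-2\Im\tfrac{d}{dx}\ln\det M(x)=2\Re\tr M(x)^{-1}.
\end{equation}
\end{defi}

Our matrix is the transpose of the one in \cite{BKV}, so the profiles are the
same. The flow moves the centers $\vec c$ and leaves $\Lambda$ fixed. Orbital
stability therefore concerns the distance
\[
d(u):=\inf_{\vec c\in\R^N}\|u-Q_{\Lambda,\vec c}\,\|_{H^s}.
\]

\begin{theorem}[Uniform orbital stability]\label{T:main}
Let $s>-\frac12$ and $\Lambda=\{\la_1<\dots<\la_N\}\subset(-\infty,0)$. There are
constants $\delta_0>0$ and $C\geq1$, depending only on $s$ and $\Lambda$, such
that every $H^s$-solution of \eqref{BO} with $d(u(0))<\delta_0$ satisfies
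\begin{equation}\label{main}
\sup_{t\in\R}d(u(t))\leq C\,d(u(0)).
\end{equation}
\end{theorem}

In particular, if $\eps>0$ and $d(u(0))<\delta:=\min\{\delta_0,\eps/C\}$, then
$\sup_td(u(t))<\eps$. For $-\frac12<s\leq\frac12$, this is the main theorem of
Badreddine, Killip, and Vi\c{s}an \cite[Theorem~1.3]{BKV}. Our aim is to prove
their theorem simply. The linear dependence of $\delta$ on $\eps$ comes with the
method, and the range $s>\frac12$ takes one more paragraph.

\subsection{Prior work}
Stability of a single soliton in $H^{1/2}(\R)$ goes back to \cite{BBSSB}. For
$N$-solitons, the method of Maddocks and Sachs \cite{MS} leads to stability in
$H^{N/2}(\R)$ through a study of the Hessian of a combination of conservation
laws; see \cite{LW,Matsuno2,NL}. Sums of well-separated solitons were treated in
$H^{1/2}(\R)$ in \cite{GTT,KenigMartel}.

The paper \cite{BKV} was the first to go below $H^{1/2}(\R)$. Following the plan
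of \cite{KV} for KdV, it identifies multisolitons as the minimizers of a
conserved functional under eigenvalue constraints. That step uses an extension of
Wu's relation \cite{Wu} to rough potentials, weighted bounds on eigenfunctions,
and Sun's spectral characterization of multisolitons \cite{Sun}. Minimizing
sequences are then analyzed with a profile decomposition. One shows that the
functional decouples, shares the eigenvalues among the profiles by contour
integration, and glues the profiles into one multisoliton. Two further arguments
cover $0\leq s<\frac12$ and $s=\frac12$. Since the proof is by contradiction, it
gives no rate.

More recent work uses G\'erard's explicit formula \cite{Gerard} to describe
solutions as $t\to\pm\infty$. It includes soliton resolution for decaying data
\cite{GGM,PT} and for infinite-order multisolitons \cite{GG}, as well as
asymptotic stability on moving windows for $L^2$ data \cite{BKV2}. The last paper
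also bounds the dependence of eigenvalues and eigenfunctions on the potential.
These are statements about limits, whereas \eqref{main} concerns all times and is
uniform in the initial positions of the solitons.

\subsection{Structure of the argument}
Let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto the Hardy space $L^2_+$
of functions with Fourier support in $[0,\infty)$, and put $u_+=\Pi u$. The Lax
operator of \eqref{BO}, which originates in \cite{BK,Nakamura}, acts on $L^2_+$
by
\[
L_uf=-if'-\Pi(uf).
\]
We call $u$ \emph{regular} if it is real-valued, $u\in H^\infty$, and
$xu\in L^2(\R)$. Because \eqref{main} survives limits in $H^s$, we will only ever
need $L_u$ for regular $u$.

Write $\one=(1,\dots,1)^T\in\C^N$. The proof rests on the following identity,
which requires no smallness.

\begin{theorem}[Reconstruction with remainder]\label{T:rec}
Let $u$ be regular and let $\widetilde\Lambda=\{\mu_1<\dots<\mu_N\}$ consist of
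some of the negative eigenvalues of $L_u$. Let $f_j$ be the orthogonal projection
of $u_+$ onto $\ker(L_u-\mu_j)$, and set $r=u_+-\sum_jf_j$. Let $g_j$ be the
solution of $(L_u-\mu_j)g_j=r$ that is orthogonal to this kernel. Then there is
$\vec c\in\R^N$ such that
\begin{equation}\label{rec}
M_{\widetilde\Lambda,\vec c}\,(x)\,\vec f(x)=\one+\vec g(x)
\qtq{for all}x\in\R.
\end{equation}
Consequently,
$u=Q_{\widetilde\Lambda,\vec c}
+2\Re\bigl(r+\one^TM_{\widetilde\Lambda,\vec c}^{-1}\,\vec g\,\bigr)$.
\end{theorem}

The centers $\vec c$ appear only in the anti-Hermitian part of $M$, and the
Hermitian part is positive definite. Thus $M^{-1}$ is bounded uniformly in
$\vec c$, whether the solitons overlap or are far apart. This observation replaces
concentration compactness. It shows that $u$ is close to a multisoliton whenever
$r$ is small and the $\mu_j$ are separated from each other and from the rest of
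the spectrum. The eigenvalues and the size of $r$ are conserved, and
Theorem~\ref{T:main} follows.

Several ingredients are due to others. The equation \eqref{h eq} behind
Theorem~\ref{T:rec} is the known commutation relation between $L_u$ and the
position operator; see \cite{Sun}, \cite[Lemma~4.3]{GGM}, and, for all $L^2$
potentials, \cite[Proposition~3.1]{GG}. The case $r=0$ of Theorem~\ref{T:rec} is
in essence Sun's inverse spectral formula \cite{Sun}. Splitting the position
operator applied to one eigenfunction into parallel and orthogonal parts is used
for long-time limits in \cite{GGM,GG}. From \cite{BKV} we take the idea of using
conservation laws to confine $u_+$ to the span of $N$ eigenfunctions, the bound on
$M^{-1}$, the commutator identity in \eqref{M ids}, and the use of operator
monotonicity. What we add is to retain the remainder in Sun's formula and to use
it as a coercivity estimate at fixed time.

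All of these ingredients are proved below. From the theory of \eqref{BO} we quote
only Theorem~\ref{T:GWP} and the Lax pair identities \eqref{Lax}.
Section~\ref{S:prelim} collects basic facts about $L_u$, and
Section~\ref{S:multi} finds the eigenfunctions of a multisoliton.
Theorem~\ref{T:rec} is proved in Section~\ref{S:Wu}. Theorem~\ref{T:main} is
proved for $s\leq\frac12$ in Section~\ref{S:stab} and for $s>\frac12$ in
Section~\ref{S:high}.

\section{Notation and preliminaries}\label{S:prelim}

Our conventions are
$\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$,
$\langle f,g\rangle=\int\overline fg\,dx$, and
$\|f\|_{H^\sigma}=\|(1+|\xi|)^\sigma\widehat f\,\|_{L^2}$. For $k\geq0$ we write
$H^k_+=H^k\cap L^2_+$. If $u$ is real, then $u=2\Re u_+$ and
$\|u\|_{H^\sigma}=\sqrt2\,\|u_+\|_{H^\sigma}$. We use two standard product
estimates (see, for example, \cite[Chapter~2]{BCD}):
\begin{align}
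\|mf\|_{H^\sigma}&\lesssim\|m\|_{W^{k,\infty}}\|f\|_{H^\sigma}
&&\text{for integers $k\geq|\sigma|$},\label{mult}\\
\|fg\|_{H^{2\theta-1/2}}&\lesssim\|f\|_{H^\theta}\|g\|_{H^\theta}
&&\text{for $\tfrac14<\theta<\tfrac12$}.\label{prod}
\end{align}

Let $u$ be regular. Then $L_u$ is a bounded perturbation of $L_0=-i\partial_x$
and is self-adjoint on $H^1_+$. The domain of $L_u^k$ is $H^k_+$, so bounded Borel
functions of $L_u$ preserve $H^\infty_+$. Since $\Pi u(L_0+1)^{-1}$ is
Hilbert--Schmidt, the essential spectrum of $L_u$ is $[0,\infty)$. Hence the
min-max values
\[
\mu_j(u):=\inf_{V\subset H^1_+,\ \dim V=j}\ \
\max_{f\in V,\ \|f\|_{L^2}=1}\langle f,L_uf\rangle,\qquad j\geq1,
\]
list the negative eigenvalues in increasing order and with multiplicity, followed
by zeros if there are only finitely many. We write $\nu_u$ for the spectral
measure of $L_u$ associated with the vector $u_+$.

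\begin{lemma}\label{L:Lax}
Let $-\frac12<s\leq\frac12$ and $R>0$. There is $\kappa\geq1$ such that, for all
regular $u,v$ of $H^s$ norm at most $R$, we have $L_u+\kappa\geq\frac12$ and
\begin{align}
|\mu_j(u)-\mu_j(v)|&\lesssim\|u-v\|_{H^s},\label{eig Lip}\\
\|(L_u+\kappa)^sf\|_{L^2}&\simeq\|f\|_{H^s},\label{equiv}\\
\|\phi(L_u)f\|_{H^s}&\lesssim\sup|\phi|\cdot\|f\|_{H^s}.\label{calc}
\end{align}
Here $j\geq1$, $f\in H^\infty_+$, and $\phi$ is any bounded Borel function. The
implicit constants depend only on $s$ and $R$.
\end{lemma}

\begin{proof}
As $s>-\frac12$, we can pick $\theta\in(\frac14,\frac12)$ with
$2\theta-\frac12\geq-s$. By \eqref{prod}, for $f\in H^1_+$ and $\kappa\geq1$,
\[
|\langle f,wf\rangle|\leq\|w\|_{H^s}\bigl\||f|^2\bigr\|_{H^{-s}}
\lesssim\|w\|_{H^s}\|f\|_{H^\theta}^2
\leq\kappa^{2\theta-1}\|w\|_{H^s}\langle f,(L_0+\kappa)f\rangle .
\]
Take $\kappa$ so large that the left side is at most
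$\frac1{2R}\|w\|_{H^s}\langle f,(L_0+\kappa)f\rangle$. Choosing $w=u$ gives
\begin{equation}\label{forms}
\tfrac12(L_0+\kappa)\leq L_u+\kappa\leq\tfrac32(L_0+\kappa)
\end{equation}
as quadratic forms, and likewise for $v$. Choosing $w=u-v$ then gives
\[
L_u+\kappa\leq\bigl(1+R^{-1}\|u-v\|_{H^s}\bigr)(L_v+\kappa).
\]
Since $\mu_j(v)\leq0$, it follows that
$\mu_j(u)-\mu_j(v)\leq\kappa R^{-1}\|u-v\|_{H^s}$. Exchanging $u$ and $v$
completes the proof of \eqref{eig Lip}.

By the Loewner--Heinz inequality (see \cite{Simon}), the map $T\mapsto T^\alpha$
on positive definite operators preserves order when $0\leq\alpha\leq1$ and
reverses it when $-1\leq\alpha\leq0$. Applying this to \eqref{forms} with
$\alpha=2s$ yields \eqref{equiv}. Finally, \eqref{calc} follows from \eqref{equiv}
because $\phi(L_u)$ commutes with $(L_u+\kappa)^s$.
\end{proof}

The operator $P_uf=-if''-2\partial_x\Pi(uf)+2u_+'f$ is antisymmetric on
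$H^\infty_+$. Every $H^\infty$-solution of \eqref{BO} satisfies
\begin{equation}\label{Lax}
\partial_tL_u=[P_u,L_u]\qtq{and}\partial_tu_+=P_uu_+;
\end{equation}
see \cite{KLV}. The next lemma is well known (compare \cite{Iorio,KLV}), and we
recall its proof.

\begin{lemma}\label{L:cons}
If $u(t)$ solves \eqref{BO} and $u(0)$ is regular, then $u(t)$ is regular and
$\nu_{u(t)}=\nu_{u(0)}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Let $Y=\{v\in H^1:xv\in L^2\}$. The symbol $e^{it\xi|\xi|}$ has $\xi$-derivative
$O(|t\xi|)$, so $e^{tH\partial_x^2}$ is a strongly continuous group on $Y$.
Multiplication by $u_x(t)$ is bounded on $Y$ and continuous in $t$. By Picard
iteration, the linear equation $v_t=Hv_{xx}-2u_xv$ is uniquely solvable both in
$Y$ and in $L^2$. Since $v=u$ is a solution, $u(t)\in Y$ for all $t$.

Now fix a bounded time interval. For large $k>0$, put
$m=(L_u+k)^{-1}u_+\in H^\infty_+$. Differentiating $(L_u+k)m=u_+$ and using
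\eqref{Lax} gives $\partial_tm=P_um$. As $P_u$ is antisymmetric,
$\langle u_+,m\rangle=\int(E+k)^{-1}\,d\nu_u(E)$ is constant in time. The values
of this Stieltjes transform for large $k$ determine $\nu_u$.
\end{proof}

\section{Multisoliton solutions}\label{S:multi}

Let $A=\diag(\la_1,\dots,\la_N)$, and let $\dagger$ denote the conjugate
transpose. From \eqref{M} we read off that, for real $x$,
\begin{equation}\label{M ids}
M'=-iI,\qquad M+M^\dagger=-A^{-1},\qquad AM-MA=\one\one^T-I.
\end{equation}
These three identities give all the algebraic information we need about
multisolitons.

\begin{lemma}\label{L:multi}
The matrix $M(x)$ is invertible, and for each $k\geq0$ the derivative
$\partial_x^kM(x)^{-1}$ is bounded uniformly in $x\in\R$ and $\vec c\in\R^N$. The
profile $Q=Q_{\Lambda,\vec c}$ is regular. The entries of $\vec q:=M^{-1}\one$ are
non-zero elements of $H^\infty_+$ that satisfy
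\begin{equation}\label{q}
Q_+=\sum_{j=1}^Nq_j\qtq{and}L_Qq_j=\la_jq_j .
\end{equation}
\end{lemma}

\begin{proof}
For $\Im z\geq0$ and $v\in\C^N$, we have
\[
\Re\langle v,M(z)v\rangle
=\sum_j\bigl(\Im z+\tfrac1{2|\la_j|}\bigr)|v_j|^2\geq\tfrac1{2|\la_1|}|v|^2 .
\]
Thus $\|M(z)^{-1}\|\leq2|\la_1|$ on the closed upper half-plane. The derivatives
are bounded because
\begin{equation}\label{dM}
\partial_x^kM^{-1}=i^kk!\,M^{-k-1}.
\end{equation}
The entries of $M^{-1}$ are rational functions with poles only in the open lower
half-plane, and $M(x)^{-1}=\frac ixI+O(x^{-2})$ as $|x|\to\infty$. Hence these
entries lie in $H^\infty_+$, no $q_j$ vanishes identically, and $Q=O(x^{-2})$ is
regular.

Let $p=\sum_jq_j=\one^TM^{-1}\one$. Multiplying the last identity in
\eqref{M ids} by $M^{-1}$ and taking the trace gives $p=\tr M^{-1}$. Thus
$Q=p+\overline p$ and $Q_+=p$.

The last two identities in \eqref{M ids} give two expressions for $\one\one^T$:
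\[
\one\one^T=I+AM-MA\qtq{and}\one\one^T=-AM^\dagger-MA.
\]
Multiply both on the left by $M^{-1}$. Apply the first to the vector $M^{-1}\one$
and the second to $(M^\dagger)^{-1}\one$. Since $M^{-2}\one=-i\partial_x\vec q$,
this gives
\[
p\,\vec q=-i\partial_x\vec q+M^{-1}A\one-A\vec q\qtq{and}
\overline p\,\vec q=-M^{-1}A\one-A(M^\dagger)^{-1}\one .
\]
Adding, we obtain
$-i\partial_x\vec q-Q\vec q=A\vec q+A(M^\dagger)^{-1}\one$. The entries of
$(M^\dagger)^{-1}$ are complex conjugates of functions in $L^2_+$, so $\Pi$
annihilates the last term. Therefore $L_Qq_j=\la_jq_j$.
\end{proof}

\section{The Wu relation and the reconstruction formula}\label{S:Wu}

For regular potentials, one differentiation of the eigenvalue equation in
frequency gives both Wu's relation \cite{Wu} and the equation we need for $xf$.

\begin{lemma}\label{L:Wu}
Let $u$ be regular and let $\mu<0$ be an eigenvalue of $L_u$. Then $\mu$ is
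simple, and the orthogonal projection $f$ of $u_+$ onto $\ker(L_u-\mu)$ satisfies
\begin{equation}\label{Wu}
\|f\|_{L^2}^2=2\pi|\mu|.
\end{equation}
Moreover, the function $h:=-ixf-1$ lies in $H^1_+$, and
\begin{equation}\label{h eq}
(L_u-\mu)h=u_+-f\qtq{and}\Re\langle f,h\rangle=-\pi .
\end{equation}
\end{lemma}

\begin{proof}
To begin with, let $f$ be any element of $\ker(L_u-\mu)$, so that
\begin{equation}\label{ev hat}
(\xi-\mu)\widehat f(\xi)=\widehat{uf}(\xi)\qtq{for}\xi>0.
\end{equation}
As $f$ is bounded and $u$ is regular, $\widehat{uf}\in H^1(\R)$. Hence
$\widehat f\in H^1(0,\infty)$ and $(1+\xi)\partial_\xi\widehat f\in L^2(0,\infty)$.
We may thus define $h\in H^1_+$ by $\widehat h=\partial_\xi\widehat f$ on
$(0,\infty)$. We also set
\[
a:=\frac{\widehat f(0^+)}{\sqrt{2\pi}}=\frac{\langle u,f\rangle}{2\pi|\mu|},
\]
where the second equality comes from \eqref{ev hat}. On the whole line, the
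distributional derivative of $\widehat f$ is $\widehat h+\sqrt{2\pi}\,a\,\delta$.
In physical space, this says that $-ixf=h+a$.

Differentiating \eqref{ev hat}, and using $-ixuf=uh+au$, we find
$(\xi-\mu)\widehat h+\widehat f=\widehat{uh}+a\widehat u$ for $\xi>0$. Therefore
\[
(L_u-\mu)h=au_+-f,\qtq{while}
2\Re\langle f,h\rangle=\int_0^\infty\partial_\xi|\widehat f\,|^2\,d\xi=-2\pi|a|^2.
\]
Pairing the first equation with $f$ gives
$\|f\|_{L^2}^2=a\langle f,u_+\rangle=2\pi|\mu||a|^2$. So the linear functional
$f\mapsto a$ is injective on the eigenspace, and $\mu$ is simple. Now choose the
eigenfunction with $a=1$. It satisfies
$\langle f,u_+\rangle=\|f\|_{L^2}^2=2\pi|\mu|$, so it is the projection of $u_+$.
This proves \eqref{Wu} and \eqref{h eq}.
\end{proof}

\begin{corollary}\label{C:Wu}
\textup{(i)} Each $\mu_j(u(t))$ is constant along solutions with regular initial
data.

\textup{(ii)} For $Q=Q_{\Lambda,\vec c}$, we have $\mu_j(Q)=\la_j$ for
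$1\leq j\leq N$ and $\mu_{N+1}(Q)=0$. Moreover,
$\sup_{\vec c}\|Q_{\Lambda,\vec c}\,\|_{H^k}<\infty$ for each $k\geq0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:Wu}, the negative eigenvalues of $L_u$ are simple and are exactly
the atoms of $\nu_u$ in $(-\infty,0)$. So (i) follows from Lemma~\ref{L:cons}. By
\eqref{q}, the measure $\nu_Q$ has an atom at each $\la_j$ and no other mass,
which identifies the numbers $\mu_j(Q)$. Also, $q_j$ is the projection of $Q_+$
onto $\ker(L_Q-\la_j)$, so $\|q_j\|_{L^2}^2=2\pi|\la_j|$. By \eqref{dM},
$\partial_x^k\vec q=i^kk!\,M^{-k}\vec q$, which is therefore bounded in $L^2$
uniformly in $\vec c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rec}]
The function $g_j$ is well defined, because $\mu_j$ is an isolated point of the
spectrum and $r$ is orthogonal to its eigenspace. Let $h_j=-ixf_j-1$. By
\eqref{h eq},
\[
(L_u-\mu_j)h_j=r+\sum_{k\neq j}f_k .
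\]
Since $\mu_j$ is simple, there is $\gamma_j\in\C$ such that
\begin{equation}\label{h expand}
-ixf_j-1=h_j=\gamma_jf_j+\sum_{k\neq j}\frac{f_k}{\mu_k-\mu_j}+g_j .
\end{equation}
Pairing with $f_j$ and using \eqref{Wu} and \eqref{h eq}, we get
$2\pi|\mu_j|\Re\gamma_j=-\pi$. Thus $\gamma_j=\frac1{2\mu_j}-ic_j$ for some
$c_j\in\R$, and \eqref{h expand} becomes
\[
\Bigl[-i(x-c_j)-\frac1{2\mu_j}\Bigr]f_j
+\sum_{k\neq j}\frac{f_k}{\mu_j-\mu_k}=1+g_j .
\]
This is the $j$th row of \eqref{rec}. For the last claim, solve \eqref{rec} for
$\vec f$, substitute into $u_+=r+\one^T\vec f$, and apply \eqref{q} with
$\widetilde\Lambda$ in place of $\Lambda$.
\end{proof}

\section{Orbital stability}\label{S:stab}

Fix $-\frac12<s\leq\frac12$ and $\Lambda$. From now on, implicit constants depend
only on $s$ and $\Lambda$. By Corollary~\ref{C:Wu}, the number
$R:=1+\sup_{\vec c}\|Q_{\Lambda,\vec c}\,\|_{H^s}$ is finite. Let $\kappa$ be given
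by Lemma~\ref{L:Lax} for this $R$. That lemma then applies to every regular $u$
with $d(u)\leq1$. Applying it to a multisoliton shows that $\kappa>|\la_1|$.

Set $\la_{N+1}:=0$ and $\eta:=\frac14\min_{1\leq j\leq N}(\la_{j+1}-\la_j)$, and
let $\chi$ be the indicator function of $[\frac12\la_N,\infty)$. For regular $u$,
define
\[
\E(u):=\max_{1\leq j\leq N+1}|\mu_j(u)-\la_j|
+\biggl(\int\chi(E)(E+\kappa)^{2s}\,d\nu_u(E)\biggr)^{1/2}.
\]
This quantity is conserved, by Lemma~\ref{L:cons} and Corollary~\ref{C:Wu}(i).
When $d(u)\leq1$, \eqref{equiv} shows that
\begin{equation}\label{E size}
\E(u)\simeq\max_{1\leq j\leq N+1}|\mu_j(u)-\la_j|+\|\chi(L_u)u_+\|_{H^s}.
\end{equation}

\begin{prop}\label{P:compare}
There is $C_1\geq1$ such that every regular $u$ with $d(u)\leq1$ has the following
properties:

\textup{(i)} $\E(u)\leq C_1d(u)$.

\textup{(ii)} If $\E(u)\leq\eta$, then $d(u)\leq C_1\E(u)$.
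\end{prop}

\begin{proof}
(i) Let $\vec c$ be arbitrary, and write $Q=Q_{\Lambda,\vec c}$ and $w=u-Q$. By
\eqref{eig Lip} and Corollary~\ref{C:Wu}(ii), we have
$|\mu_j(u)-\la_j|\lesssim\|w\|_{H^s}$ for $1\leq j\leq N+1$.

For $1\leq j\leq N$, the function $\phi_j(E)=\chi(E)/(E-\la_j)$ is bounded by
$2/|\la_N|$. By \eqref{q}, we have $u_+=w_++\sum_jq_j$ and
$(L_u-\la_j)q_j=-\Pi(wq_j)$. Hence
\[
\chi(L_u)u_+=\chi(L_u)w_+-\sum_{j=1}^N\phi_j(L_u)\Pi(wq_j).
\]
By Lemma~\ref{L:multi}, each derivative of $q_j$ is bounded uniformly in $\vec c$.
So \eqref{calc} and \eqref{mult} give
$\|\chi(L_u)u_+\|_{H^s}\lesssim\|w\|_{H^s}$. Now use \eqref{E size} and take the
infimum over $\vec c$.

(ii) Write $\mu_j=\mu_j(u)$. Since $\E(u)\leq\eta\leq\frac14|\la_N|$, we have
\begin{equation}\label{gaps}
\mu_N\leq\tfrac34\la_N,\qquad\mu_{N+1}\geq\tfrac14\la_N,\qtq{and}
\mu_{j+1}-\mu_j\geq2\eta\quad\text{for $1\leq j\leq N$}.
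\end{equation}
In particular, the spectrum of $L_u$ below $\frac12\la_N$ is exactly
$\widetilde\Lambda=\{\mu_1,\dots,\mu_N\}$. Apply Theorem~\ref{T:rec} to this set,
and let $\vec c$ be the resulting centers. In the notation of that theorem,
\[
r=\chi(L_u)u_+\qtq{and}g_j=\psi_j(L_u)r,\qtq{where}
\psi_j(E)=\frac{\chi(E)}{E-\mu_j}.
\]
By \eqref{gaps}, $|\psi_j|\leq4/|\la_N|$. Each $f_j$ is a spectral projection of
$u_+$. Thus \eqref{calc} and \eqref{E size} give
\[
\|r\|_{H^s}+\|g_j\|_{H^s}\lesssim\E(u)\qtq{and}\|f_j\|_{H^s}\lesssim1 .
\]

Let $M=M_{\Lambda,\vec c}$ and $B=M-M_{\widetilde\Lambda,\vec c}$. The matrix $B$
depends on neither $x$ nor $\vec c$, and $\|B\|\lesssim\E(u)$ by \eqref{M} and
\eqref{gaps}. Identity \eqref{rec} reads $M\vec f=\one+\vec g+B\vec f$. Since
$u_+=r+\one^T\vec f$ and $(Q_{\Lambda,\vec c})_+=\one^TM^{-1}\one$, we conclude
that
\[
(u-Q_{\Lambda,\vec c})_+=r+\one^TM^{-1}\bigl(\vec g+B\vec f\,\bigr).
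\]
By Lemma~\ref{L:multi} and \eqref{mult}, multiplication by $M^{-1}$ is bounded on
$H^s$ uniformly in $\vec c$. Therefore
$\|u-Q_{\Lambda,\vec c}\,\|_{H^s}\lesssim\E(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} for $-\frac12<s\leq\frac12$]
Let $C=C_1^2$ and $\delta_0=\min\{\frac{\eta}{C_1},\frac1{2C}\}$. Suppose first
that $u(0)$ is regular and $d(u(0))<\delta_0$. By Proposition~\ref{P:compare}(i),
\[
\E(u(t))=\E(u(0))\leq C_1d(u(0))\leq\eta\qtq{for all}t\in\R.
\]
At any time when $d(u(t))\leq1$, Proposition~\ref{P:compare}(ii) then gives
\begin{equation}\label{boot}
d(u(t))\leq C\,d(u(0))\leq\tfrac12 .
\end{equation}
So the continuous function $t\mapsto d(u(t))$ starts below $\frac12$ and takes no
value in $(\frac12,1]$. Hence \eqref{boot} holds for all $t$.

For general $u(0)\in H^s$ with $d(u(0))<\delta_0$, choose real Schwartz data
$u_n(0)\to u(0)$ in $H^s$. By Theorem~\ref{T:GWP}, $u_n(t)\to u(t)$ in $H^s$ for
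each $t$. As $d$ is $1$-Lipschitz, \eqref{boot} passes to the limit.
\end{proof}

\section{Higher regularity}\label{S:high}

The hypothesis $s\leq\frac12$ was used only to derive \eqref{equiv} from
\eqref{forms}. To finish the proof of Theorem~\ref{T:main}, it therefore suffices
to prove \eqref{equiv} when $s>\frac12$. We show that, for $\kappa$ large in terms
of $s$ and $R$,
\begin{equation}\label{equiv sigma}
\|(L_u+\kappa)^\sigma f\|_{L^2}\simeq\|f\|_{H^\sigma}
\qtq{for}-\tfrac12\leq\sigma\leq s .
\end{equation}
For $|\sigma|\leq\frac12$, this follows from \eqref{forms} as before. Suppose
$\frac12<\sigma\leq s$, so that $|\sigma-1|\leq s$. Since $H^s$ is an algebra,
duality and interpolation give
\[
\|\Pi(uf)\|_{H^{\sigma-1}}\lesssim R\,\|f\|_{H^{\sigma-1}}
\leq R\kappa^{-1}\|(L_0+\kappa)f\|_{H^{\sigma-1}} .
\]
For large $\kappa$, it follows that
$\|(L_u+\kappa)f\|_{H^{\sigma-1}}\simeq\|f\|_{H^\sigma}$. Thus
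\eqref{equiv sigma} with exponent $\sigma-1$, applied to $(L_u+\kappa)f$, implies
\eqref{equiv sigma} with exponent $\sigma$. Finitely many such steps reach
$\sigma=s$.\qed

\end{document}
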